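\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[The double fibration transform for complex projective space]
{The double fibration transform for complex projective space in all
dimensions and for all bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 32L25; Secondary 14M15, 53C28, 58J10}

\begin{abstract}
We carry out Eastwood's double fibration transform from
$\mathbb{F}_{1,n}(\C^{n+1})$ to $\CP_n$ for every~$n$. Each holomorphic vector
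bundle gives an elliptic complex, whose cohomology we determine. We find all the
direct images in closed form for every irreducible homogeneous bundle, and also
for the holomorphic tangent bundle, a case that Eastwood left open.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
The twistor space of $\CP_2$ is the manifold of flags in~$\C^3$, and the
{\em Penrose transform\/} turns the Dolbeault cohomology of a homogeneous bundle
on this space into the cohomology of an elliptic complex
on~$\CP_2$~\cite{AHS,B}. Eastwood has extended the construction to $\CP_n$ in
two ways. In~\cite{E1} he uses a fibration of $\mathbb{F}_{1,2}(\C^{n+1})$
over~$\CP_n$. In~\cite{E2} he starts from the manifold
$$Z=\mathbb{F}_{1,n}(\C^{n+1})=
\{(L,H)\mid L\subset H\subset\C^{n+1},\ \dim L=1,\ \dim H=n\},\qquad n\geq2,$$
fixes a Hermitian inner product, and forms the {\em double fibration}
\begin{equation}\label{balanced}
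Z\xleftarrow{\ \eta\ }X\xrightarrow{\ \tau\ }\CP_n,\qquad
X=\{(L,H,\ell)\in Z\times\CP_n\mid\ell\subseteq L^\perp\cap H\}.
\end{equation}
His general theorem attaches to a holomorphic bundle $V$ on $Z$ a spectral
sequence, built from certain direct images $\tau_*^q(\Lambda_\mu^p\otimes V)$.
He computes these for $n=3$ and three line bundles. He singles out the
holomorphic tangent bundle $\Theta$ as particularly interesting and leaves that
case open. The obstacle to a general computation is that the bundles
$\Lambda_\mu^p$ are not completely reducible along the fibres of~$\tau$. The
Bott-Borel-Weil Theorem applies only to their composition factors and leaves the
connecting homomorphisms undetermined.

Here we complete the transform for all~$n$. In~\S\ref{general} we show, for a
general double fibration, that the spectral sequence comes from an elliptic
complex of differential operators, whether or not it collapses.
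For~\eqref{balanced}, it will follow that {\em every\/} holomorphic vector
bundle $V$ on $Z$ gives an elliptic complex on $\CP_n$ with $r^{\mathrm{th}}$
cohomology
\begin{equation}\label{answer}
\bigoplus_{k=0}^{n-2}H^{r-2k}(Z,\cO(V)).
\end{equation}
The heart of the article is a vanishing theorem on the fibres of~$\tau$, proved
in~\S\ref{fibres}, which disposes of all the connecting homomorphisms at once.
It leads to our main result, Theorem~\ref{main}. This gives the direct images
for every irreducible homogeneous~$V$, with no assumption of positivity or
regularity. It also shows that the operators are of first order, except that for
an explicit set of weights there may be second order terms from degree $2n-3$ to
degree $2n-2$. In~\S\ref{tangent} we find the transform of~$\Theta$. It is a
quotient of the de~Rham complex with values in $\mathfrak{sl}(n+1,\C)$. Finally,
\S\ref{flag} draws the consequences for the flag domain of $\mathrm{SU}(n,1)$
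considered in~\cite{E2}.

Several of our tools are borrowed. The setting of involutive structures is that
of~\cite{E2}; see also~\cite{BD}. Building differential operators by homological
perturbation is familiar from Bernstein-Gelfand-Gelfand sequences~\cite{CD}, and
direct images of elliptic systems are studied in the analytic category
in~\cite{SS}. The duality in~\S\ref{fibres} is an instance of that of Eastwood
and Wolf~\cite[Theorem~4.1]{EW}. The tangent bundle of the other twistor space
$\mathbb{F}_{1,2}(\C^4)$ is treated in~\cite{E1}.

\section{The transform in general}\label{general}
Let $Z\xleftarrow{\,\eta\,}X\xrightarrow{\,\tau\,}M$ be surjective submersions
of smooth manifolds. Suppose that $Z$ is complex, that $\tau$ is proper, and
that $\eta$ embeds each fibre of $\tau$ as a complex submanifold of~$Z$. Forms
will be complex-valued, and we shall often omit pullbacks from the notation.
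Following~\cite[\S2]{E2}, put
$$\Lambda_X^{0,1}=\Lambda_X^1/\eta^*\Lambda_Z^{1,0}\qquad\mbox{and}\qquad
\Lambda_\mu^1=\ker(\Lambda_X^{0,1}\to\Lambda_\tau^{0,1}),$$
where $\Lambda_\tau^{0,1}$ denotes the $(0,1)$-forms along the fibres of~$\tau$.
Write $\Lambda_X^{0,p}$ and $\Lambda_\mu^p$ for the exterior powers. For any
holomorphic bundle $V$ on~$Z$, the exterior derivative induces a complex
$(\Gamma(X,\Lambda_X^{0,\bullet}\otimes V),\bar\partial_X)$, whose cohomology is
the {\em involutive cohomology\/} $H^r_{\mathrm{inv}}(X,V)$. The operator
$\bar\partial_X$ preserves the filtration defined by~$\Lambda_\mu^1$. Hence
$\Lambda_\mu^p$ is holomorphic along the fibres of~$\tau$, and one has the
spectral sequence of~\cite[Theorem~2.4]{E2},
\begin{equation}\label{SS}
E_1^{p,q}=\Gamma(M,\tau_*^q(\Lambda_\mu^p\otimes V))\Longrightarrow
H^{p+q}_{\mathrm{inv}}(X,V).
\end{equation}

For a function $f$ on~$M$, the form $\bar\partial_Xf$ is the image of $\dd f$
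under the natural map
\begin{equation}\label{quotient}
\tau^*\Lambda_M^1\longrightarrow\Lambda_\mu^1.
\end{equation}
This map is surjective because $\eta^*\Lambda_Z^{1,0}$ maps
onto~$\Lambda_\tau^{1,0}$. It is holomorphic along the fibres of $\tau$ because
$\bar\partial_X^2f=0$. It annihilates no non-zero real covector, because
$\eta^*\Lambda_Z^{1,0}$ contains none.

Let us call $V$ {\em steady\/} if the dimension of
$H^q(\tau^{-1}(x),\Lambda_\mu^p\otimes V)$ is independent of $x\in M$ for all
$p$ and~$q$, so that the direct images in \eqref{SS} are vector bundles. To
allow for jumps and for composition series, define a {\em steady resolution\/}
of $V$ to be a finite exact sequence of holomorphic bundles
$$0\to V^{-N}\to\cdots\to V^0\to V\to0,$$
together with a filtration of each $V^k$ by holomorphic subbundles such that the
graded bundle $\gr V^k$ is steady. A steady bundle is its own steady resolution.

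\begin{theorem}\label{transfer}
Given a steady resolution of\/~$V$, set
$$A^r=\bigoplus_{p+q+k=r}\tau_*^q(\Lambda_\mu^p\otimes\gr V^k).$$
There is a complex of differential operators $D=D_0+D_1+\cdots:A^r\to A^{r+1}$
on~$M$, where $D_m$ raises $p$ by $m$ and has order at most~$m$, with the
following properties.
\begin{itemize}
\item Its cohomology over any open set $O\subseteq M$ is
$H^r_{\mathrm{inv}}(\tau^{-1}(O),V)$.
\item It is elliptic in the sense of Douglis and Nirenberg: for each real
covector $\xi\neq0$, the symbols $\sum_m\sigma_m(D_m)(\xi)$ form an exact
sequence.
\end{itemize}
If\/ $V$ is taken as its own steady resolution, then $D_0=0$ and $D_1$ is the
first differential of~\eqref{SS}. If a compact group acts on all the data, then
$D$ may be chosen invariant.
\end{theorem}

\begin{proof}
The resolution splits smoothly, so the involutive cohomology of $V$ is computed
by the total complex $(C,\partial)$ of
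$\Gamma(\tau^{-1}(O),\Lambda_X^{0,\bullet}\otimes V^\bullet)$. Choose Hermitian
metrics, invariant if a compact group is given. They split the filtrations and
identify $C$ with the sections of
$\bigoplus\Lambda_\mu^p\otimes\Lambda_\tau^{0,q}\otimes\gr V^k$. Then
$$\partial=\bar\partial_\tau+\delta,\qquad\delta=\delta_0+\delta_1+\delta_2,$$
where $\bar\partial_\tau$ is the fibrewise Dolbeault operator of
$\Lambda_\mu^p\otimes\gr V^k$, with the usual signs, and $\delta_m$ raises $p$
by~$m$. The term $\delta_0$ is algebraic. It consists of the maps
$V^k\to V^{k+1}$ and of terms that strictly lower the filtration of~$V^k$. For
$f\in C^\infty(M)$ we have $[\partial,f]=\dd f\wedge{}$, which raises $p$ by
one. Therefore $\bar\partial_\tau$, $\delta_0$, and $\delta_2$ commute with~$f$,
whilst $[\delta_1,f]=\dd f\wedge{}$.

For a smooth family of self-adjoint elliptic Laplacians on compact manifolds
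whose kernels have constant dimension, the harmonic projection $\Pi$ and the
Green's operator $G$ depend smoothly on the parameters~\cite{KS}. Apply this
to~$\bar\partial_\tau$, let $\iota$ be the inclusion of $\Gamma(O,A^\bullet)$ as
the fibrewise harmonic forms, and put $h=\bar\partial_\tau^*G$. These operators
are linear over~$C^\infty(M)$ and satisfy
$$\Pi\iota=1,\qquad1-\iota\Pi=\bar\partial_\tau h+h\bar\partial_\tau,\qquad
h\iota=0,\qquad\Pi h=0,\qquad h^2=0.$$
Each term of $h\delta$ either raises $p+k$, or else preserves $p$ and $k$ and
lowers the filtration of~$V^k$. Hence $h\delta$ is nilpotent. Under these
conditions the homological perturbation lemma (see~\cite{C}) says that
\begin{equation}\label{D}
D=\Pi(\delta-\delta h\delta+\delta h\delta h\delta-\cdots)\iota
\end{equation}
has square zero and that $(1+h\delta)^{-1}\iota$ is a homotopy equivalence from
$(\Gamma(O,A^\bullet),D)$ to $(C,\partial)$. This gives the cohomology.

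Taking repeated commutators with functions, we see that a word in \eqref{D} with
$m$ factors $\delta_1$ is a differential operator of order at most~$m$, and that
its symbol of order $m$ is obtained by replacing each $\delta_1$
by~$\xi\wedge{}$. A word in $D_m$ has at most $m$ such factors, with equality
exactly when it has no factor~$\delta_2$. Thus $\sum_m\sigma_m(D_m)(\xi)$ is
given by formula \eqref{D} on a single fibre, with $\delta$ replaced by
$\delta_0+\xi\wedge{}$. From $\partial^2=0$ it follows that
$\bar\partial_\tau+\delta_0$ has square zero and anticommutes
with~$\xi\wedge{}$. By the perturbation lemma again, the symbol sequence has the
same cohomology as the bounded double complex on the fibre with differentials
$\bar\partial_\tau+\delta_0$ and~$\xi\wedge{}$. If $\xi$ is real and non-zero,
its image under \eqref{quotient} vanishes nowhere. Then $\xi\wedge{}$ is exact,
and hence so is the total complex.

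Finally, if $V$ is its own resolution, then $\delta_0=0$ and
$D_1=\Pi\delta_1\iota$.
\end{proof}

It remains to relate involutive cohomology to Dolbeault cohomology. The
following version of the Leray-Hirsch Theorem extends the argument
of~\cite[Proposition~3.2]{E2} to arbitrary coefficients.

\begin{proposition}\label{LH}
Suppose that $\eta$ is proper and that $\omega_1,\dots,\omega_m$ are closed
forms on $X$ that restrict to a basis for the de~Rham cohomology of each fibre
of~$\eta$. Then $(\alpha_k)\mapsto\sum\eta^*\alpha_k\wedge\omega_k$ induces an
isomorphism
$$\textstyle\bigoplus_kH^{r-\deg\omega_k}(Z,\cO(V))\cong
H^r_{\mathrm{inv}}(X,V).$$
\end{proposition}

\begin{proof}
The formula defines a map of complexes since the $\omega_k$ are closed. Filter
both sides by the degree in~$\Lambda_Z^{0,\bullet}$. The $E_0$-differential is
zero on the left. On the right it is the exterior derivative along the fibres
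of~$\eta$, with coefficients in $\eta^*(\Lambda_Z^{0,p}\otimes V)$. By Hodge
theory along these fibres, its cohomology is
$\Gamma(Z,\Lambda_Z^{0,p}\otimes V\otimes\mathcal{H})$, where $\mathcal{H}$ is
the bundle of fibre cohomologies. The $\omega_k$ trivialise~$\mathcal{H}$, so we
have an isomorphism at the $E_1$-level.
\end{proof}

\section{Cohomology along the fibres}\label{fibres}
Let $U$ be a complex vector space of dimension $n\geq2$ and let $F$ be the
manifold of flags $L\subseteq H_0\subset U$, with $L$ a line and $H_0$ a
hyperplane. It has dimension $2n-3$. On $F$ we have the bundles
$$N=H_0/L,\qquad R=(U/H_0)^*\subset U^*,\qquad P=U^*/R=H_0^*,\qquad Q=U/L,$$
and we set $\Omega^{i,j}=\Lambda^iP\otimes\Lambda^jQ$. As in~\cite{E2}, dominant
weights are written in non-decreasing order. The corresponding Schur functors
are denoted~$S_c$, so that $S_{(0,\dots,0,1)}N=N$ and $S_{(-1,0,\dots,0)}N=N^*$.
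The irreducible homogeneous bundles on $F$ are
$$(a\,|\,c\,|\,d)=L^a\otimes S_cN\otimes(U/H_0)^d,\qquad
c=(c_1\leq\dots\leq c_{n-2}).$$
The {\em labels\/} of $w\in\mathbb{Z}^n$ are the integers $w_k+k-1$, and the
labels of an irreducible representation $S_\alpha U$ are those of~$\alpha$. The
Bott-Borel-Weil Theorem~\cite{bott} says that $(a\,|\,c\,|\,d)$ has no
cohomology if two labels of $w=(a,c,d)$ coincide. Otherwise its cohomology is
the irreducible representation with the same labels, in degree equal to the
number of pairs of labels that are out of order. The same rule holds on every
flag manifold. For any $w\in\mathbb{Z}^n$, let $\chi(w)$ be the Euler
characteristic given by this rule. It is $0$ or $\pm S_\alpha U$ in the
representation ring.

For the bundle $(a\,|\,c\,|\,d)$, put
\begin{equation}\label{qc}
q(c)=\#\{k\mid c_k+k<a\}+\#\{k\mid c_k+k>d+n-1\},\qquad\theta=a-d-2,
\end{equation}
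and, for given $i$ and~$j$, put
\begin{equation}\label{eps}
\varepsilon=\begin{cases}
1&\mbox{if $q(c)<\theta$, or if $q(c)=\theta$ and $i+j+q(c)<2n-3$},\\
0&\mbox{otherwise.}\end{cases}
\end{equation}

\begin{theorem}\label{vanishing}
The cohomology $H^q(F,\Omega^{i,j}\otimes(a\,|\,c\,|\,d))$ vanishes unless
$q=q(c)+\varepsilon$. In that degree it is the representation
\begin{equation}\label{formula}
(-1)^{q(c)+\varepsilon}\sum_{I,J}\chi\big((a,c,d)-1_I+1_J\big).
\end{equation}
Here $I\subseteq\{1,\dots,n-1\}$ and $J\subseteq\{2,\dots,n\}$ run over the
subsets with $i$ and $j$ elements, and $1_I$, $1_J$ are their indicator vectors.
If $q(c)=\theta$ and $i+j+q(c)=2n-3$, then there is no cohomology at all.
\end{theorem}

For the proof we name bundles by their labels, writing
$$\cE=(a\,|\,c\,|\,d)=\cE(x,B,y),\qquad x=a,\quad B=\{c_k+k\},\quad y=d+n-1.$$
Call an integer a {\em gap\/} if it does not belong to~$B$. Let $x^-<x^+$ and
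$y^-<y^+$ be the pairs of consecutive gaps for which
$$x^-<x\leq x^+\qquad\mbox{and}\qquad y^-\leq y<y^+.$$
Since $B$ has $n-2$ elements,
$$\#\{\mbox{gaps }g\mid x\leq g\leq y\}-\#\{\mbox{gaps }g\mid y<g<x\}
=y-x+1-(n-2)+q(c)=q(c)-\theta.$$
Therefore
\begin{equation}\label{trichotomy}
q(c)>\theta\iff x^+\leq y^-,\qquad\quad
q(c)=\theta\iff(x^-,x^+)=(y^-,y^+).
\end{equation}
Let $\Lambda$ be the exterior algebra on $U^*\oplus U$. Multiplication through
$U^*\to P$ and $U\to Q$ makes
$$T^q=\bigoplus_{i,j}H^q(F,\Omega^{i,j}\otimes\cE)$$
into a $\mathrm{GL}(U)$-equivariant bigraded $\Lambda$-module.

\begin{lemma}\label{upper}
We have $T^q=0$ for $q>q(c)+1$. The module $T^{q(c)+1}$ is generated in bidegree
$(y-y^-,x^+-x)$, and it vanishes if $q(c)>\theta$.
\end{lemma}

\begin{proof}
The Koszul complexes
$$\cdots\to\Lambda^{i-1}U^*\otimes R\to\Lambda^iU^*\quad\mbox{and}\quad
\cdots\to\Lambda^{j-1}U\otimes L\to\Lambda^jU$$
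resolve $\Lambda^iP$ and~$\Lambda^jQ$. For any bundle~$\cE$, their product gives
a spectral sequence
\begin{equation}\label{koszul}
\bigoplus_{\substack{k+m=l\\ k,m\geq0}}\Lambda^{i-k}U^*\otimes\Lambda^{j-m}U
\otimes H^q(F,R^k\otimes L^m\otimes\cE)
\Longrightarrow H^{q-l}(F,\Omega^{i,j}\otimes\cE).
\end{equation}
Summed over all $i,j\geq0$, it is a spectral sequence of $\Lambda$-modules. In
our case $R^k\otimes L^m\otimes\cE=\cE(x+m,B,y-k)$. If this bundle has
cohomology in degree~$q$, then $x+m$ and $y-k$ are gaps and
$$q-l=q(c)-\#\{\mbox{gaps in }[x,x+m)\}-\#\{\mbox{gaps in }(y-k,y]\}
+\begin{cases}1&\mbox{if }x+m>y-k,\\0&\mbox{otherwise.}\end{cases}$$
Hence $q-l\leq q(c)+1$. Equality requires $x+m=x^+$, $y-k=y^-$, and $x^+>y^-$,
which by \eqref{trichotomy} is impossible if $q(c)>\theta$. In any case there is
at most one term of total degree $q(c)+1$, and it is a free $\Lambda$-module
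generated in the stated bidegree. As there is nothing of higher total degree,
$T^{q(c)+1}$ is a quotient of this term.
\end{proof}

The delicate case is $q(c)=\theta$, for which we need two more lemmas.

\begin{lemma}\label{frozen}
If $q(c)=\theta$, then every irreducible constituent of\/ $\bigoplus_qT^q$ has
all of $x^-,x^-+1,\dots,x^+$ among its labels.
\end{lemma}

\begin{proof}
Suppose that $x\in B$. Then $\Lambda^iP\otimes\cE$ has no cohomology, being
resolved by sums of the bundles $\cE(x,B,y-k)$. The exact sequence
$0\to\Lambda^{j-1}Q\otimes L\to\Lambda^jU\to\Lambda^jQ\to0$ therefore gives
$$H^q(F,\Omega^{i,j}\otimes\cE(x,B,y))\cong
H^{q+1}(F,\Omega^{i,j-1}\otimes\cE(x+1,B,y))$$
for all integers $i,j,q$. So replacing $x$ by $x+1$ does not change the
representation $\bigoplus_qT^q$. Likewise, if $y\in B$ we may replace $y$
by~$y-1$. By~\eqref{trichotomy}, these moves and their inverses take $(x,y)$ to
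$(z,z-1)$ for any $z$ with $x^-<z\leq x^+$.

Now use the exact sequences $0\to N^*\to P\to L^{-1}\to0$ and
$0\to N\to Q\to U/H_0\to0$. They show that each composition factor of
$\Omega^{i,j}\otimes\cE(z,B,z-1)$ has its first and last labels in $\{z-1,z\}$.
A factor with non-zero cohomology has distinct labels, so both $z-1$ and $z$
occur.
\end{proof}

\begin{lemma}\label{capelli}
Let $T$ be a finite-dimensional\/ $\mathrm{GL}(U)$-equivariant $\Lambda$-module.
Suppose that there are $\rho\geq1$ consecutive integers $z,\dots,z+\rho-1$ that
occur among the labels of every irreducible constituent of~$T$. Then
$\Lambda^{n-\rho+1}(U^*\oplus U)$ annihilates~$T$.
\end{lemma}

\begin{proof}
Fix dual bases $u_1,\dots,u_n$ of $U$ and $\phi_1,\dots,\phi_n$ of~$U^*$, and
put $r=n-\rho+1$. When a representation with labels $l_1<\dots<l_n$ is
restricted to $\mathrm{GL}(n-1)$, the labels of its constituents satisfy
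$l_k\leq l'_k<l_{k+1}$. If the former include $z,\dots,z+\rho-1$, then the
latter include $z,\dots,z+\rho-2$. By induction, every
$\mathrm{GL}(r)$-constituent of $T$ has $z$ as a label.

Let $e_{kl}$ be the matrix units of $\mathfrak{gl}(r)$. The Capelli element,
that is to say the column determinant $\det(e_{kl}+(r-k-z)\delta_{kl})$, is
central in the enveloping algebra $\mathcal{U}(\mathfrak{gl}(r))$ and acts as
$\prod_k(l_k-z)$ on the representation with labels~$l_k$ (see~\cite{HU}). It
therefore annihilates~$T$. It has order $r$ and its leading term is the ordinary
determinant $\det(e_{kl})$.

Now $T$ is a module over the algebra
$\Lambda\otimes\mathcal{U}(\mathfrak{gl}(r))$ in which
$[e_{kl},u_m]=\delta_{lm}u_k$ and $[e_{kl},\phi_m]=-\delta_{km}\phi_l$, and its
annihilator is a two-sided ideal. For $m\leq r$, the graded commutators with
$u_m$ and with $\phi_m$ vanish on~$\Lambda$ and lower the order by one. On
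leading terms they act by
$$-\sum_{k\leq r}u_k\frac{\partial}{\partial e_{km}}\qquad\mbox{and}\qquad
\sum_{l\leq r}\phi_l\frac{\partial}{\partial e_{ml}}.$$
Choose $I,J\subseteq\{1,\dots,r\}$ with $|I|+|J|=r$. Starting with the Capelli
element, take successive commutators with $u_m$ for each $m\leq r$ outside~$I$
and with $\phi_m$ for each $m\leq r$ outside~$J$. There are $r$ commutators in
all, so the result lies in $\Lambda$ and depends only on the leading term. An
$r$-fold partial derivative of the determinant vanishes unless each row and each
column is used once, in which case it is the sign of the resulting permutation.
The result is therefore
$$\pm|I|!\,|J|!\ \bigwedge_{l\in I}\phi_l\wedge\bigwedge_{k\in J}u_k,$$
and so this monomial annihilates~$T$. Any monomial of degree $r$ in $\Lambda$
involves at most $r$ indices, and hence takes this form after a permutation of
the basis.
\end{proof}

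\begin{proof}[Proof of Theorem~\ref{vanishing}]
Suppose that $q(c)=\theta$ and put $\rho=x^+-x^-+1$. By Lemma~\ref{upper}
and~\eqref{trichotomy}, the module $T^{q(c)+1}$ is generated in degree
$i+j=y-x+\rho-1$. By Lemmas~\ref{frozen} and~\ref{capelli}, it vanishes for
$$i+j\geq y-x+n=2n-3-\theta.$$
Together with Lemma~\ref{upper}, this shows that
$H^q(F,\Omega^{i,j}\otimes\cE)=0$ in each of the following cases:
\begin{equation}\label{half}
\begin{array}{l}
q>q(c)+1;\qquad\quad q=q(c)+1\mbox{ and }q(c)>\theta;\\[2pt]
q=q(c)+1,\ q(c)=\theta,\mbox{ and }i+j+q(c)\geq2n-3.
\end{array}
\end{equation}

The canonical bundle of $F$ is $(L\otimes R)^{n-1}$, and
$(\Omega^{i,j})^*=\Omega^{n-1-i,n-1-j}\otimes L\otimes R$. By Serre duality,
$H^q(F,\Omega^{i,j}\otimes\cE)$ is dual to
$$H^{2n-3-q}\big(F,\Omega^{n-1-i,n-1-j}\otimes
(n-a\,|\,{-c_{n-2}},\dots,-c_1\,|\,{-n-d})\big).$$
For the new bundle, the numbers \eqref{qc} are $2n-4-q(c)$ and $2n-4-\theta$.
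Applying \eqref{half} to it, we obtain the vanishing of
$H^q(F,\Omega^{i,j}\otimes\cE)$ in three further cases:
$$\begin{array}{l}
q<q(c);\qquad\quad q=q(c)\mbox{ and }q(c)<\theta;\\[2pt]
q=q(c)=\theta\mbox{ and }i+j+q(c)\leq2n-3.
\end{array}$$
This proves all the vanishing statements, so the remaining group is determined
by the Euler characteristic. On the manifold of complete flags in~$U$, the line
bundle of weight $(a,c,d)$ has direct image $\cE$ on $F$ and no higher direct
images. The pullback of $\Omega^{i,j}$ is filtered by the line bundles of
weights $-1_I+1_J$. The projection formula now gives~\eqref{formula}.
\end{proof}

The alternating sum \eqref{formula} can be evaluated in closed form. Work in the
exterior algebra over $\mathbb{Z}[s,t]$ on symbols $v_k$, $k\in\mathbb{Z}$, and
identify the representation with labels $l_1<\dots<l_n$ with
$v_{l_1}\wedge\dots\wedge v_{l_n}$. For consecutive gaps $g<g'$, write
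$\mathbf{v}=v_g\wedge v_{g+1}\wedge\dots\wedge v_{g'}$, and let subscripts on
$\mathbf{v}$ indicate omitted factors. Say that the pair $(g,g')$
{\em holds\/}~$x$ if it equals $(x^-,x^+)$, and similarly for~$y$. With $k$ and
$l$ running from $g$ to~$g'$, define
$$\psi_{g,g'}=\begin{cases}
\sum_{k<l}s^{k-g}t^{g'-l}\big(1+st+\dots+(st)^{l-k-1}\big)\mathbf{v}_{kl}
&\mbox{if it holds neither},\\[2pt]
t^{g'-x}\sum_ks^{k-g}\,\mathbf{v}_k&\mbox{if it holds only }x,\\[2pt]
s^{y-g}\sum_lt^{g'-l}\,\mathbf{v}_l&\mbox{if it holds only }y,\\[2pt]
s^{y-g}t^{g'-x}(1-st)\,\mathbf{v}&\mbox{if it holds both}.
\end{cases}$$
All but finitely many of these elements are equal to~$1$.

\begin{proposition}\label{product}
With the factors taken in increasing order,
$$\sum_{i,j}s^it^j\chi(F,\Omega^{i,j}\otimes\cE)=\pm\bigwedge\psi_{g,g'}.$$
Moreover, $T^{q(c)}\neq0$ if $q(c)\geq\theta$, and $T^{q(c)+1}\neq0$ if
$q(c)\leq\theta$.
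\end{proposition}

\begin{proof}
Put $f_k=v_k+sv_{k-1}$, $f'_k=v_k+tv_{k+1}$, and
$$m_k=sv_{k-1}+(1+st)v_k+tv_{k+1}=f_k+tf_{k+1}=f'_k+sf'_{k-1}.$$
By~\eqref{formula}, the left hand side is
$f_x\wedge\bigwedge_{k\in B}m_k\wedge f'_y$. Group these factors according to
the pairs $(g,g')$, and let $\mathbf{m}=m_{g+1}\wedge\dots\wedge m_{g'-1}$. The
coefficient of $\mathbf{v}_{kl}$ in $\mathbf{m}$ is $s^{k-g}t^{g'-l}$ times the
tridiagonal determinant of size $l-k-1$ with entries $s$, $1+st$,~$t$. This
gives the first case. The second and third follow on expanding
$$f_x\wedge\mathbf{m}=\pm t^{g'-x}f_{g+1}\wedge\dots\wedge f_{g'}
\quad\mbox{and}\quad
\mathbf{m}\wedge f'_y=\pm s^{y-g}f'_g\wedge\dots\wedge f'_{g'-1}.$$
For the fourth, note that $f'_y\equiv(1-st)(-s)^{y-g}v_g$ modulo
$f_{g+1},\dots,f_{g'}$.

The intervals $[g,g']$ meet only at their ends. So, apart from the factor
$1-st$, which is present exactly when $q(c)=\theta$, the product has
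non-negative coefficients and there is no cancellation. It has a non-zero term:
omit both ends in each factor of the first kind and, if $x$ and $y$ are held by
different pairs, omit from each of these the end facing the other. Finally, a
non-zero multiple of $1-st$ has coefficients of both signs, so both degrees
occur when $q(c)=\theta$.
\end{proof}

\section{The transform on complex projective space}\label{particular}
We return to~\eqref{balanced}, on which $\mathrm{U}(n+1)$ acts, transitively on
all three spaces. Let $\kappa$ be the K\"ahler form of $M=\CP_n$. The fibre of
$\eta$ over $(L,H)$ is mapped by $\tau$ isomorphically onto the linear subspace
$\mathbb{P}(L^\perp\cap H)\cong\CP_{n-2}$. Proposition~\ref{LH} therefore
applies to the pullbacks of $1,\kappa,\dots,\kappa^{n-2}$, and shows that
$H^r_{\mathrm{inv}}(X,V)$ is given by \eqref{answer} for every holomorphic~$V$.

Fix $\ell\in\CP_n$ and write $W=\C^{n+1}=\ell\oplus U$, where $U=\ell^\perp$.
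The fibre $\tau^{-1}(\ell)$ is the manifold $F$ of~\S\ref{fibres}, with
$H=\ell\oplus H_0$. We specify a homogeneous bundle on $\CP_n$ by its fibre
at~$\ell$. For example, $\Lambda^{1,0}=\ell\otimes U^*$ and
$\Lambda^{0,1}=\ell^{-1}\otimes U$.

\begin{lemma}\label{relative}
As holomorphic bundles on~$F$, we have
$\Lambda_\mu^p=\bigoplus_{i+j=p}\ell^{\,i-j}\otimes\Omega^{i,j}$.
\end{lemma}

\begin{proof}
Since \eqref{quotient} is surjective and holomorphic along~$F$, it suffices to
find its kernel. This is the annihilator of the image under $\tau$ of those
complex tangent vectors to $X$ whose image under $\eta$ has type $(0,1)$. At
$(L,H,\ell)$, these vectors are generated by the stabiliser of $(L,H)$ in
$\mathfrak{gl}(W)=\mathfrak{u}(n+1)\otimes\C$. The image of this stabiliser in
$T_\ell M\otimes\C=\Hom(\ell,U)\oplus\Hom(U,\ell)$ is
\begin{equation}\label{plane}
\Hom(\ell,H_0)\oplus\Hom(U/L,\ell).
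\end{equation}
Hence $\Lambda_\mu^1$ is the dual of~\eqref{plane}, namely
$(\ell\otimes P)\oplus(\ell^{-1}\otimes Q)$.
\end{proof}

The irreducible $\mathrm{GL}(W)$-homogeneous bundles on $Z$ are
$$V=(a\,|\,b\,|\,d)=L^a\otimes S_b(H/L)\otimes(W/H)^d,\qquad
b=(b_1\leq\dots\leq b_{n-1}).$$
On $X$ there is an orthogonal splitting $H/L=\ell\oplus N$, holomorphic along
the fibres of~$\tau$. Write $c\prec b$ if
$b_1\leq c_1\leq b_2\leq\dots\leq c_{n-2}\leq b_{n-1}$, and write $|b|$ for the
sum of the entries of~$b$. The branching rule gives
\begin{equation}\label{branch}
V|_F=\bigoplus_{c\prec b}\ell^{\,|b|-|c|}\otimes(a\,|\,c\,|\,d).
\end{equation}

\begin{theorem}\label{main}
Let $n\geq2$ and $V=(a\,|\,b\,|\,d)$. For $c\prec b$ and $0\leq i,j\leq n-1$,
define $q(c)$, $\theta$, and $\varepsilon$ by \eqref{qc} and~\eqref{eps}. Let
$A_c^{i,j}$ be the homogeneous bundle on $\CP_n$ given by the tensor product of
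$\ell^{\,|b|-|c|+i-j}$ with the representation~\eqref{formula}.
\begin{enumerate}
\item The direct image $\tau_*^q(\Lambda_\mu^p\otimes V)$ is the sum of those
$A_c^{i,j}$ for which $i+j=p$ and $q(c)+\varepsilon=q$.
\item With $A_c^{i,j}$ placed in degree $i+j+q(c)+\varepsilon$, these bundles
form a $\mathrm{U}(n+1)$-invariant complex of differential operators, elliptic
in the sense of Theorem~\ref{transfer}.
\item If $q(c)\neq\theta$ for all $c\prec b$, then the complex is of first order
and elliptic in the usual sense. In general, all components have order at most
two. A component of order two maps from degree $2n-3$ to degree $2n-2$, between
summands having the same~$c$, and this $c$ satisfies $q(c)=\theta$.
\item If two of the integers $a,\,b_1+1,\dots,\,b_{n-1}+n-1,\,d+n$ coincide,
then the complex is exact on~$\CP_n$. Otherwise, let $r$ be the number of pairs
of them that are out of order. The cohomology in each of the degrees
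$r,r+2,\dots,r+2n-4$ is the irreducible representation of\/ $\mathrm{U}(n+1)$
with these labels, and in all other degrees it vanishes.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Lemma~\ref{relative}, \eqref{branch}, and
Theorem~\ref{vanishing}. A homogeneous bundle is steady, so
Theorem~\ref{transfer} gives~(2). Part (4) follows from \eqref{answer} and the
Bott-Borel-Weil Theorem on~$Z$.

For (3) we examine~\eqref{D}, using metrics for which \eqref{branch} is
orthogonal. Then $h$, $\iota$, and $\Pi$ preserve~$c$. Since the splitting
$H/L=\ell\oplus N$ is holomorphic along the fibres, the off-diagonal part of
$\bar\partial_X$ on $H/L$ is a section $\beta$ of
$\Lambda_\mu^1\otimes(\Hom(\ell,N)\oplus\Hom(N,\ell))$. Therefore
$$\delta=\delta_1'+\beta+\delta_2,$$
where $\delta_1'=\delta_1-\beta$ and $\delta_2$ preserve~$c$. The operator
$\beta$ is algebraic and raises $p$ by one. By Pieri's rule it changes a single
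entry of $c$ by~$\pm1$, and so it changes $q(c)$ by at most one.

Consider a non-zero component of a word in \eqref{D} that has $m_1$ factors
$\delta_1'$, $m_2$ factors $\delta_2$, and $m_3$ factors~$\beta$. Its order is
at most~$m_1$. Suppose that it maps a summand with data $(c,\varepsilon)$ to one
with data $(c',\varepsilon')$. It raises $p$ by $m_1+2m_2+m_3$ and the total
degree by one, so
\begin{equation}\label{count}
m_1+2m_2+m_3-1=q(c)-q(c')+\varepsilon-\varepsilon'
\leq m_3+\varepsilon-\varepsilon'.
\end{equation}
Hence $m_1\leq2$, and $m_1=2$ forces $\varepsilon=1$, $\varepsilon'=0$, and
$q(c)-q(c')=m_3$. But then \eqref{eps} gives $q(c)\leq\theta\leq q(c')$. Thus
$m_3=0$, $c=c'$, and $q(c)=\theta$. By Theorem~\ref{vanishing}, the source now
has degree at most $2n-3$ and the target has degree at least $2n-2$, as claimed.

If $q(c)\neq\theta$ for all~$c$, then every $D_m$ has order at most one, and
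Theorem~\ref{transfer} says that $\sigma_1(D_1)(\xi)$ is exact. This is the
graded complex associated to $\sigma_1(D)(\xi)$, filtered by~$p$. So
$\sigma_1(D)(\xi)$ is exact too.
\end{proof}

As a first example, let $V$ be trivial. For $0\leq k,m\leq n-1$, the bundle
$R^k\otimes L^m$ has cohomology only if $k=m=0$ or $k=m=n-1$. In the latter case
it is~$\C$, in degree $2n-3$. By~\eqref{koszul}, the transform is the de~Rham
complex modulo the forms of types $(n,j)$ and $(i,n)$ and the multiples
of~$\kappa^{n-1}$. Its cohomology has basis $1,\kappa,\dots,\kappa^{n-2}$. For
$n=3$ this is \cite[Theorem~3.4]{E2}, whilst $V=(1\,|\,0,0\,|\,0)$ gives the
complex of \cite[Theorem~3.7]{E2}.

Second order operators do occur. For $V=(1\,|\,0,\dots,0\,|\,{-1})$, the product
in Proposition~\ref{product} is $(st)^{n-2}(1-st)$ times the trivial
representation. The complex consists of a single invertible scalar operator,
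elliptic of order two, from degree $2n-3$ to degree $2n-2$.

We can now drop all hypotheses on~$V$.

\begin{theorem}\label{all}
Every holomorphic vector bundle $V$ on $Z$ has a steady resolution, and hence
gives an elliptic complex on\/ $\CP_n$ with cohomology~\eqref{answer}. If\/ $V$
is homogeneous, the complex may be taken to be invariant, with bundles the
direct sums of those that Theorem~\ref{main} assigns to the composition factors
of\/~$V$.
\end{theorem}

\begin{proof}
For homogeneous~$V$, apply Theorem~\ref{transfer} to $V^0=V$ filtered by a
composition series. In general, put $K_0=V$. Since $(-1\,|\,0,\dots,0\,|\,1)$ is
ample, we can successively choose exact sequences of vector bundles
$$0\to K_{m+1}\to V^{-m}\to K_m\to0,\qquad0\leq m<2n-3,$$
in which $V^{-m}$ is a sum of copies of $(k\,|\,0,\dots,0\,|\,{-k})$ for some
$k\geq n$. For this line bundle $q(c)=2n-4<\theta$, so its direct images vanish
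for $q<2n-3$. On each fibre and for these~$q$, it follows that
$H^q(\Lambda_\mu^p\otimes K_{m+1})$ is a quotient of
$H^{q-1}(\Lambda_\mu^p\otimes K_m)$. Hence $\Lambda_\mu^p\otimes K_{2n-3}$ has
cohomology only in the top degree $2n-3$. By Riemann-Roch its Euler
characteristic does not depend on the fibre. So $K_{2n-3}$ is steady and
completes the resolution.
\end{proof}

\section{The transform of the tangent bundle}\label{tangent}
For the tangent bundle $\Theta$ of $Z$ we can be explicit about the operators as
well as the bundles. Let $\fg=\mathfrak{sl}(W)$, and let $\Phi:\CP_n\to\fg$ send
$\ell$ to the trace-free part of the orthogonal projection onto~$\ell$. Define
$\mathcal{K}^p\subseteq\fg\otimes\Lambda^p$ at $\ell$ to consist of the forms
$\omega$ with the following property: for every $(L,H)\in F$ and all
$\xi_1,\dots,\xi_p$ in the subspace~\eqref{plane}, the matrix
$\omega(\xi_1,\dots,\xi_p)$ preserves $L$ and~$H$. Put $\gamma_i=1$ if $i=n-1$
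and $\gamma_i=0$ otherwise.

\begin{theorem}\label{theta}
The higher direct images of $\Lambda_\mu^p\otimes\Theta$ vanish. The transform
of\/ $\Theta$ is the first order elliptic complex
$$0\to A^0\xrightarrow{\,\dd\,}A^1\xrightarrow{\,\dd\,}\cdots
\xrightarrow{\,\dd\,}A^{2n-2}\to0,\qquad
A^p=(\fg\otimes\Lambda^p)/\mathcal{K}^p,$$
with operators induced by the exterior derivative. Its cohomology on $\CP_n$ is
$\fg\otimes\kappa^k$ in degree $2k$ for $0\leq k\leq n-2$, and is otherwise
zero. The bundle $A^p$ splits by type into summands $A^{i,j}$ with $i+j=p$ and
$0\leq i,j\leq n-1$. In the representation ring,
\begin{equation}\label{character}
\begin{split}
A^{i,j}={}&(\fg-1)\Lambda^{i,j}-\Lambda^{i-1,j}-\Lambda^{i,j-1}
-\Lambda^{i-1,j-1}\\
&{}-\gamma_i(1+\Lambda^{0,1})\Lambda^{n,j}
-\gamma_j(1+\Lambda^{1,0})\Lambda^{i,n}+2\gamma_i\gamma_j.
\end{split}
\end{equation}
For $i,j\leq n-2$, the forms of type $(i,j)$ in $\mathcal{K}^{i+j}$ are
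\begin{equation}\label{kernel}
\Lambda^{i,j}\Phi\,\oplus\,\Lambda^{i-1,j}\wedge\partial\Phi\,\oplus\,
\Lambda^{i,j-1}\wedge\bar\partial\Phi\,\oplus\,
\Lambda^{i-1,j-1}\wedge\partial\bar\partial\Phi.
\end{equation}
\end{theorem}

\begin{proof}
The composition factors of $\Theta$ are
$$(-1\,|\,0,\dots,0,1\,|\,0),\qquad(0\,|\,{-1},0,\dots,0\,|\,1),\qquad
(-1\,|\,0,\dots,0\,|\,1).$$
For each of them, $q(c)=0>\theta$ for all $c\prec b$. By Theorem~\ref{main}
there are no higher direct images, so in Theorem~\ref{transfer} we have $D=D_1$.
The first two factors have no cohomology on~$Z$, and the third has only
$H^0=\fg$. Thus the bundles $A^p:=\tau_*(\Lambda_\mu^p\otimes\Theta)$ form a
first order elliptic complex, whose cohomology is as stated by
Proposition~\ref{LH}. They split by type according to Lemma~\ref{relative}. It
remains to identify them. Scalar matrices act trivially on these bundles, so we
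lose nothing by restricting to the subgroup that acts trivially on~$\ell$.

The Euler sequences of $\mathbb{P}(W)$ and $\mathbb{P}(W^*)$, together with the
normal bundle sequence of $Z$ in their product, give exact sequences
\begin{equation}\label{euler}
\begin{gathered}
0\to\cO^{\oplus2}\to\widetilde\Theta\to\Theta\to0,\\
0\to\widetilde\Theta\to(W\otimes L^{-1})\oplus(W^*\otimes R^{-1})\to
R^{-1}\otimes L^{-1}\to0,
\end{gathered}
\end{equation}
where $R=(W/H)^*$ restricts on $F$ to the bundle $R$ of~\S\ref{fibres}. Let
$Q_j(m)$ be the Euler characteristic of $\Lambda^jQ\otimes L^{-m}$
on~$\mathbb{P}(U)$. By the Bott-Borel-Weil Theorem,
$$Q_j(-1)=\gamma_j\Lambda^{0,n},\qquad Q_j(0)=\Lambda^{0,j},\qquad
Q_j(1)=\Lambda^{1,j}-\Lambda^{0,j-1}.$$
The Euler characteristic $P_i(k)$ of $\Lambda^iP\otimes R^{-k}$ on
$\mathbb{P}(U^*)$ is the dual of~$Q_i(k)$. As $F$ is a divisor in
$\mathbb{P}(U)\times\mathbb{P}(U^*)$ with ideal sheaf $L\otimes R$, we have
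$$\chi_{k,m}:=\chi(F,\Omega^{i,j}\otimes R^{-k}\otimes L^{-m})
=P_i(k)Q_j(m)-P_i(k-1)Q_j(m-1).$$
By~\eqref{euler}, $A^{i,j}=W\chi_{0,1}+W^*\chi_{1,0}-2\chi_{0,0}-\chi_{1,1}$.
Substituting $W=1+\Lambda^{0,1}$ and $\fg=WW^*-1$ gives~\eqref{character}.

Regarding the elements of $\fg$ as holomorphic vector fields on~$Z$ and
using~\eqref{quotient}, we obtain a map of complexes
$(\fg\otimes\Lambda^\bullet,\dd)\to(A^\bullet,D)$. It preserves type, and its
kernel is $\mathcal{K}^\bullet$ by the proof of Lemma~\ref{relative}. We must
show that it is surjective. A matrix preserving every flag in $F$ acts by
scalars on $U$ and on~$\ell$, so $\mathcal{K}^0=\C\Phi$. By~\eqref{character},
$A^0$ has rank $\dim\fg-1$, and so $\fg\to A^0$ is surjective.
By~\eqref{koszul}, it now suffices to show that
\begin{equation}\label{regular}
H^{r}(F,R^k\otimes L^m\otimes\Theta)=0\quad\mbox{for }0\leq k,m\leq n-1
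\mbox{ and }r=k+m>0.
\end{equation}
For exponents between $-1$ and $n-1$, a line bundle $R^{k'}\otimes L^{m'}$ has
cohomology only in the following cases: in degree $0$ if $k',m'\leq0$; in degree
$n-2$ if $\{k',m'\}=\{-1,n-1\}$; and in degree $2n-3$ if $k'=m'=n-1$. In the
range of \eqref{regular}, therefore,
$$H^{r+1}(R^k\otimes L^m)=H^r(R^k\otimes L^{m-1})=H^r(R^{k-1}\otimes L^m)=0,$$
and $H^{r-1}(R^{k-1}\otimes L^{m-1})=0$ unless $r=1$. When $r=1$, this last
group is $U$ or~$U^*$, and it is the image of $W\otimes H^0(\cO)$ or
$W^*\otimes H^0(\cO)$ respectively. The long exact sequences of \eqref{euler}
now yield~\eqref{regular}.

Finally, $\mathcal{K}^\bullet$ is graded by type and closed under~$\dd$ and
under multiplication by forms. Since it contains~$\Phi$, it contains the four
spaces in~\eqref{kernel}. Take a unitary basis of $W$ adapted to
$\ell\oplus U$, and let $\zeta^1,\dots,\zeta^n$ be the associated basis
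of~$\Lambda^{1,0}$ at~$\ell$. Then $\partial\Phi$ is the column $(\zeta^k)$ in
$\Hom(\ell,U)$, and $\bar\partial\Phi$ is the row $(\bar\zeta^k)$ in
$\Hom(U,\ell)$. Differentiating the equation $\pi^2=\pi$ for the projection
$\pi$ onto $\ell$ shows that the $\Hom(U,U)$ block of $\partial\bar\partial\Phi$
is $(\zeta^k\wedge\bar\zeta^l)$. Suppose that
$$\alpha_0\Phi+\alpha_1\wedge\partial\Phi+\alpha_2\wedge\bar\partial\Phi
+\alpha_3\wedge\partial\bar\partial\Phi=0$$
in type $(i,j)$ with $i,j\leq n-2$. Then
$\alpha_3\wedge\zeta^k\wedge\bar\zeta^l=0$ for all $k\neq l$, which forces
$\alpha_3=0$. Next, $\alpha_1\wedge\zeta^k=\alpha_2\wedge\bar\zeta^k=0$ for
all~$k$, so $\alpha_1=\alpha_2=0$ and then $\alpha_0=0$. Thus the sum
\eqref{kernel} is direct and, by~\eqref{character}, has the same rank as the
kernel.
\end{proof}

On $\CP_3$, for example, the bundles $A^0,\dots,A^4$ have ranks $14$, $82$,
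$189$, $198$, and~$77$. The complex is globally exact except at $A^0$ and~$A^2$,
where the cohomology is $\mathfrak{sl}(4,\C)$. In every dimension, the
cohomology at $A^1$ is $H^1(Z,\Theta)$, so exactness there expresses the
infinitesimal rigidity of~$Z$.

\section{The transform on a flag domain}\label{flag}
Let $\mathbb{B}\subset\CP_n$ be the ball preserved by $\mathrm{SU}(n,1)$, and
let $\mathcal{D}\subset Z$ consist of the flags for which $L$ lies outside the
closure of $\mathbb{B}$ and $H$ meets~$\mathbb{B}$. As explained
in~\cite[\S4]{E2}, this flag domain has a holomorphic double fibration
$\mathcal{D}\xleftarrow{\,\mu\,}\mathfrak{X}\xrightarrow{\,\nu\,}\mathcal{M}$,
where $\mathcal{M}$ is the product of $\mathbb{B}$ with its conjugate, and there
is a spectral sequence
\begin{equation}\label{holomorphic}
E_1^{p,q}=\Gamma(\mathcal{M},\nu_*^q(\Lambda_\mu^p\otimes V))\Longrightarrow
H^{p+q}(\mathcal{D},\cO(V)).
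\end{equation}
Here $\Lambda_\mu^p$ denotes the holomorphic $p$-forms along the fibres
of~$\mu$. The fibres of $\nu$ are copies of~$F$, on which these forms restrict
to the bundles of Lemma~\ref{relative}. Theorems~\ref{main} and~\ref{theta}
therefore give the whole $E_1$-level of \eqref{holomorphic} for every
irreducible $\mathrm{GL}(W)$-homogeneous $V$ and for~$\Theta$.

For sufficiently negative bundles the transform is known to be
injective~\cite{HW}. Eastwood and Wolf~\cite{EW} point out that both its
injectivity and its range can be read off whenever the spectral sequence is
concentrated in top degree. For $\mathcal{D}$ we can say exactly when this
happens.

\begin{corollary}
Let $n\geq3$ and $V=(a\,|\,b\,|\,d)$. The spectral sequence \eqref{holomorphic}
is concentrated in the row $q=0$ if and only if
$$a\leq b_1+1,\qquad d\geq b_{n-1}-1,\qquad a-d\leq1.$$
It is concentrated in the row $q=2n-3$ if and only if
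$$a\geq b_{n-1}+n-1,\qquad d\leq b_1-n+1,\qquad a-d\geq2n-1.$$
In the latter case the transform is an isomorphism from
$H^{2n-3}(\mathcal{D},\cO(V))$ onto the kernel of the first order operator
$\Gamma(\mathcal{M},\nu_*^{2n-3}V)\to
\Gamma(\mathcal{M},\nu_*^{2n-3}(\Lambda_\mu^1\otimes V))$.
\end{corollary}

\begin{proof}
As $\mathcal{M}$ is Stein, a non-zero bundle on it has non-zero sections. By
Theorem~\ref{vanishing} and Proposition~\ref{product}, concentration in the row
$q=0$ means that $q(c)=0>\theta$ for all $c\prec b$. Likewise, concentration in
the row $q=2n-3$ means that $q(c)=2n-4<\theta$ for all $c\prec b$. As $c$ and
$k$ vary, the least value of $c_k+k$ is $b_1+1$ and the greatest is
$b_{n-1}+n-2$. Substituting in \eqref{qc} gives the stated inequalities. The
last assertion is the collapse of~\eqref{holomorphic}.
\end{proof}

\end{document}
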